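# Edge and corner solitons in Rabi Su-Schrieffer-Heeger lattices: existence, linear stability and exponentially long lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract**

A binary Bose-Einstein condensate whose Rabi coupling forms a Su-Schrieffer-Heeger (SSH) pattern was predicted numerically to support robust edge and corner solitons in one- and two-dimensional lattices. We prove existence and stability of such solitons in the continuous Gross-Pitaevskii equation, and extend them to three-dimensional, third-order lattices. The results hold for widely spaced coupling spots, for any Zeeman splitting and either sign of the interaction, and uniformly in the number of cells. We first locate the critical shift beyond which the two-dimensional corner state leaves the bulk band. We then construct soliton families across the gaps and show that they are linearly stable for all times, except possibly in windows of exponentially small relative width. Finally, we prove nonlinear stability without any nonresonance condition, including inside these windows. If $J$ is the tunnelling rate, the condensate stays at the corner for times $J^{-2+\epsilon}$ under all small finite-energy perturbations. Under perturbations within the interaction-dressed lowest band it stays there for times $\exp(kJ^{-\gamma})$, with $k,\gamma>0$.

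## Introduction

Topological insulators bind states at their boundaries because of the structure of their bulk bands [1]. The SSH chain [2] is the simplest example, and its higher-order relatives localize waves at corners [3]. In nonlinear media these states continue into solitons [4]. Solitons in a finite gap are saddle points of the energy at fixed norm, so the usual energy argument does not establish their stability. Oscillatory instabilities do occur in the discrete SSH chain [5]. Stability of light bullets in SSH arrays [6] and of corner states in quadrupole lattices [7] has been studied numerically.

Li and Kartashov [8] showed that the SSH structure can be carried by the Rabi coupling alone, building on the Rabi lattices of Chen and Malomed [9]. For selected parameters they computed edge and corner solitons in one- and two-dimensional lattices. They inferred stability from simulations reaching times of order $10^4$.

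The closest rigorous results concern other settings. Shapiro and Weinstein [10] derived the linear SSH chain from a scalar continuum model. Pelinovsky and Schneider [11] justified the nonlinear tight-binding approximation on the tunnelling time scale. Bambusi [12] proved exponentially long stability of breathers in discrete oscillator networks. Bambusi and Sacchetti [13] constructed an almost invariant lowest-band manifold for a one-dimensional confining potential with finitely many wells. A Rabi SSH lattice has two components, continuous spectrum and arbitrarily many sites. Its nonlinear frequency shift is also comparable to the strong tunnelling rate and can resonate with it.

Here we prove existence, linear stability and long-time nonlinear stability for this system in up to three dimensions. The key fact is that a strongly dimerized SSH lattice splits into clusters whose levels are integer multiples of one rate. Only one frequency ratio then matters. It can be handled by Lochak's method [14], previously applied to nonlinear Schrödinger equations in [15]: approximate the ratio by a fraction, average over the resulting periodic motion, and use convexity. We combine this with an elimination of higher modes in the spirit of [13], adapted to continuous spectrum.

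## The Model

We consider the equation of [8] for $\Psi=(\psi_+,\psi_-)^T$ on $\mathbb R^D$, $D\le3$:

$$i\partial_t\Psi=H\Psi+g|\Psi|^2\Psi,\qquad H=-\tfrac12\nabla^2-\sigma_1\sum_jR(x-x_j)+\sigma_3\Omega. \tag{1}$$

Here $R(x)=\rho e^{-|x|^2/\sigma^2}$ with $\rho>0$, and $g=\pm1$. Exchanging the components if necessary, we take $\Omega\ge0$.

The spots form a lattice of dimension $d\le D$. Along each lattice axis their coordinates are $nL\pm(L/4+s)$, with $0<s<L/4$. The cell index runs over $0\le n<n_c$, or over all $n\ge0$ for a semi-infinite lattice. Ref. [8] treats $D=2$ and $d=1,2$.

The spacings alternate between $a=L/2+2s$ and $b=L/2-2s$. We fix $\rho,\sigma,\Omega$ and $\nu=a/b>1$, and take $b$ large.

Joining spots at distance $b$ splits the lattice into clusters: single spots at the corners, dimers, squares and cubes. Let $A$ be minus the adjacency matrix of this graph. On a $k$-dimensional cube its eigenvalues are $-k,-k+2,\dots,k$, so **the spectrum of $A$ consists of integers**. All other pairs of spots are at distance at least $\nu_*b$, where $\nu_*=\min(\nu,\sqrt2)$. We label one corner spot $j=0$. For $d=1$, "corner" means the end of the chain.

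We assume that a single spot has a bound state below the continuum threshold $-\Omega$. For $D=3$ this requires $\rho$ large enough. For $D\le2$ it is automatic. Indeed, take the trial function $(\epsilon R,\chi)$, with cutoffs $\chi\to1$ and $\|\nabla\chi\|\to0$. The quadratic form measured from $-\Omega$ tends to $O(\epsilon^2)-2\epsilon\|R\|^2<0$.

Let $\phi$ be the normalized single-spot ground state, with energy $E_0=-\Omega-\kappa^2/2$. By the Perron-Frobenius theorem it is simple and radial, with positive components. These satisfy

$$\phi_-=2(-\nabla^2+\kappa^2)^{-1}R\phi_+,\qquad \phi_+=2(-\nabla^2+\kappa^2+4\Omega)^{-1}R\phi_-.$$

Hence $|\phi|+|\nabla\phi|\le Ce^{-\kappa|x|}$ and $\phi_-\ge C^{-1}(1+|x|)^{-1}e^{-\kappa|x|}$. The tunnelling amplitude at distance $\ell$ is therefore

$$\tau(\ell)=\int R(x)\,\phi(x)^T\sigma_1\phi(x-\ell\hat x)\,dx=e^{-(\kappa+o(1))\ell}>0 .$$

Fix $M\ge1$ and $0<\gamma\le\min\{1/200,(\nu_*-1)/20\}$, and put

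$$J=\tau(b),\qquad \theta=J^\gamma,\qquad \beta=\int|\phi|^4,\qquad \delta=g\beta N, \tag{2}$$

where $N=\int|\Psi|^2$. The quantity $\delta$ is the nonlinear frequency shift. We assume $|\delta|\le MJ$ throughout. Note that $\theta$ is exponentially small in $b$ and that $J\le\theta^{200}$.

All statements hold for $b\ge b_0$. The threshold $b_0$, the constants and the error terms may depend on the fixed parameters, but **not on $\delta$ or on the number of cells**.

## Linear spectrum and corner states of Rabi SSH lattices

Write $\phi_j=\phi(\cdot-x_j)$. Let $T$ be the matrix with $T_{ij}=-\tau(|x_i-x_j|)$ for $i\neq j$ and zero diagonal.

**Lemma 1.** There is a real isometry $U:\ell^2\to L^2$, bounded into $H^2$, whose columns satisfy $\|w_j-\phi_j\|_{H^1}=O(\theta^{10})$, such that:

1. $U^*(H-E_0)U=T+O(J^{2-o(1)})=JA+O(J\theta^{10})$.
2. $\|(H-E_0)U\|\le J^{1-o(1)}\le J\theta^{-10}$.
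3. The compression $H_\perp$ of $H-E_0$ to $(\operatorname{Ran}U)^\perp$ satisfies $H_\perp\ge\Delta$, with $\Delta>0$ independent of $b$.
4. $\int|Uc|^4=\beta\sum_j|c_j|^4+O(\theta^{10}\|c\|^4)$.

*Proof.* The spots are $b$-separated. By the Schur test, a matrix with entries bounded by $e^{-(\kappa-o(1))|x_i-x_j|}$, and vanishing for $|x_i-x_j|<\lambda b$, has norm at most $J^{\lambda-o(1)}$. Thus the map $\Phi c=\sum c_j\phi_j$ has Gram matrix $S=1+O(J^{1-o(1)})$. We set $U=\Phi S^{-1/2}$.

With $R_k=R(\cdot-x_k)$ we have

$$(H-E_0)\phi_j=-\sum_{k\ne j}R_k\sigma_1\phi_j,\qquad |R_k\phi_j|\le Ce^{-\kappa|x_k-x_j|}R_ke^{\kappa|x-x_k|}.$$

This gives statement 2. In $\langle\phi_i,(H-E_0)\phi_j\rangle$, the term $k=i$ equals $T_{ij}$. Each other term is at most $Ce^{-\kappa(|x_i-x_k|+|x_k-x_j|)}$, so together they form a matrix of norm $J^{2-o(1)}$. The factors $S^{-1/2}$ add an error of the same order. Since $\|T-JA\|\le J^{\nu_*-o(1)}$, statement 1 follows.

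Choose a smooth partition $\chi_\infty^2+\sum\chi_j^2=1$ with gradients $O(1/b)$. Here $\chi_j=1$ within distance $b/4$ of $x_j$ and $\chi_j=0$ beyond $b/3$. The map $c\mapsto\sum c_j(1-\chi_j)\phi_j$ has norm at most $J^{1/4-o(1)}$ into both $L^2$ and $L^4$. The functions $\chi_j\phi_j$ have disjoint supports, which gives statement 4.

Let $2\Delta$ be the gap above $E_0$ for a single spot. If $z$ is orthogonal to every $\phi_j$, the IMS localization formula gives

$$\langle z,(H-E_0)z\rangle\ge(2\Delta-o(1))\|z\|^2-2\Delta\sum_j|\langle(1-\chi_j)\phi_j,z\rangle|^2\ge\Delta\|z\|^2 .$$

This is statement 3. ∎

By statements 2 and 3, the off-diagonal blocks of $H$ affect the low spectrum only at second order. The part of $H-E_0$ below $\Delta/2$ is thus unitarily equivalent to $T+O(J^{2-o(1)})$. It consists of narrow bands around integer multiples of $J$. We refer to all these states together as the lowest band.

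The lemma also holds for the untruncated lattice, and $U$ respects its symmetries. Switching off the error terms keeps the bottom subband isolated and preserves the mirror symmetries that quantize its polarization [16,17]. At the end of this deformation its Wannier function is the even combination of the orbitals in one cluster, centred at a cell corner. The polarization is therefore $1/2$ along every axis, including for $d=3$. For $s<0$ the clusters sit at the cell centres and the polarization vanishes.

For $d\ge2$ the corner level competes with bands originating from the zero eigenvalues of the squares. Diagonal hopping is known to separate such levels in discrete models [18]. In the continuum this gives a sharp transition.

**Theorem 1.** Consider a semi-infinite lattice.

(a) If $d=1$, or if $d=2,3$ and $\nu>\sqrt2$, then $H$ has a simple isolated eigenvalue $E_0+o(J)$ with eigenfunction $\phi_0+o(1)$.

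(b) If $d=2$ and $\nu<\sqrt2$, the interval $|\mu-E_0|\le\tau(a)$ lies in the essential spectrum. Any eigenfunction of the form $\phi_0+o(1)$ has its eigenvalue in this interval.

*Proof.* (a) For $d=1$, zero is a simple eigenvalue of $A$, and the others are $\pm1$. For $d=2,3$ put $J_2=\tau(\sqrt2b)$. Up to $o(J_2)$, the matrix $T$ contains only hopping along the edges and face diagonals of clusters. The levels on a $k$-cube are then

$$-J\sum_i\epsilon_i-J_2\sum_{i<l}\epsilon_i\epsilon_l,\qquad \epsilon_1,\dots,\epsilon_k=\pm1 .$$

The only levels within $J/2$ of zero are $0$, from the corner, and $J_2$, from the squares. An $o(J_2)$ perturbation leaves the first simple and isolated.

(b) Put $J'=\tau(a)$. Up to $o(J')$, only nearest-neighbour hopping remains. The two central Bloch bands are

$$\pm\big|\,|J+J'e^{ik_x}|-|J+J'e^{ik_y}|\,\big|+o(J').$$

They reach $\pm2J'+o(J')$. They touch exactly at $k=0$, where they form the two-dimensional irreducible representation of the symmetry group of the square. By continuity they cover $[-J',J']$, and Weyl sequences place this interval in the essential spectrum of the quadrant.

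Now let $\psi=\phi_0+o(1)$ have eigenvalue $\mu$. Its component outside $\operatorname{Ran}U$ is $O(J^{1-o(1)})$. The corner column of $T$ has norm $O(J')$ and zero diagonal entry. Hence $(\mu-E_0)\langle w_0,\psi\rangle=\langle(H-E_0)w_0,\psi\rangle=o(J')$. ∎

The critical shift at large spacing is thus

$$s_c=\tfrac14(3-2\sqrt2)L .$$

This accounts qualitatively for the threshold in $s$ found at moderate spacing in [8]. In case (a), standard bifurcation from a simple isolated eigenvalue [19] gives thresholdless solitons for both signs of $g$. We next construct solitons far from the bifurcation point, for every $\nu>1$ and every lattice size.

## Edge and corner solitons

Write $\Psi=\sqrt N e^{-iE_0t}\psi$ with $\|\psi\|=1$. Then $i\partial_t\psi=\partial\mathcal H/\partial\bar\psi$, where

$$\mathcal H(\psi)=\langle\psi,(H-E_0)\psi\rangle+\frac{\delta}{2\beta}\int|\psi|^4 .$$

Near the corner orbital we use the coordinates

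$$\psi=e^{i\vartheta}\big(\sqrt{1-\|u\|^2}\,w_0+u\big),\qquad u=\sum_{j\ne0}c_jw_j+z,\qquad z\perp\operatorname{Ran}U. \tag{3}$$

The vector $c$ describes the rest of the lowest band, and $z$ contains all higher modes and radiation.

Let $h(u)$ be $\mathcal H$ in these coordinates, and let $\mathcal H'=\partial\mathcal H/\partial\bar\psi$, evaluated at $\vartheta=0$. Projecting the equation onto $w_0$ gives $\dot\vartheta=-\operatorname{Re}\langle w_0,\mathcal H'\rangle/\sqrt{1-\|u\|^2}$. Substituting this into the orthogonal projection gives $i\dot u=\partial h/\partial\bar u$. In particular, critical points of $h$ are solitons.

Define $\|z\|_p=\|H_\perp^{p/2}z\|$ and $\|z\|_*=\|z\|_{3/4}$. The norm $\|z\|_1$ is uniformly equivalent to the $H^1$ norm. Interpolation between $L^2$ and $L^6$ gives

$$\|z\|_{L^4}\le C\|z\|_*,\qquad \|z\|_*\le\|z\|_0^{1/4}\|z\|_1^{3/4}. \tag{4}$$

From now on $A$ acts on $c$, with the decoupled corner site removed. Lemma 1 and (4) yield

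$$h=\frac\delta2+h_2+\frac\delta2\Big(\|c\|^4+\sum_j|c_j|^4\Big)+V,\qquad h_2=\|z\|_1^2+\langle c,(JA-\delta)c\rangle, \tag{5}$$

with $|V|\le C(J\theta^{10}+J\theta^{-10}\|z\|_*)$. Setting $\xi=\theta^{20}$, we obtain

$$|V|\le CJ\theta^{10}\qquad\text{for }\|c\|\le\tfrac14,\ \|z\|_*\le5\xi. \tag{6}$$

The same estimates hold when $\bar c,\bar z$ are treated as independent variables. All these functions are then analytic, and we bound their derivatives by Cauchy's inequality.

**Theorem 2.** If $\operatorname{dist}(\delta/J,\mathbb Z)\ge\theta$, Eq. (1) has a soliton $we^{-i\mu t}$ of norm $N$. Its profile is real and depends smoothly on $N$, and

$$\|N^{-1/2}w-\phi_0\|_{H^1}\le C\theta^9,\qquad \mu=E_0+\delta+O(J\theta^{10}).$$

The chemical potential $\mu$ lies in a spectral gap of $H$.

*Proof.* Use the norm $[u]^2=J\|c\|^2+\|z\|_1^2$, and let $Y$ be the sum of the last two terms of $h$ in (5). By (6),

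$$\partial_cV,\ \partial_c^2V=O(J\theta^{10}),\qquad \partial_zV,\ \partial_c\partial_zV=O(J\theta^{-10}),\qquad \partial_z^2V=O(J\theta^{-30}).$$

On the ball $[u]\le J^{1/2}\theta^8$ it follows that, in this norm,

$$\|dY\|\le CJ^{1/2}\theta^{10},\qquad \|d^2Y\|\le C\theta^{10}. \tag{7}$$

The inverse Hessian of $h_2$ has norm at most $1/\theta$. Hence $u\mapsto-(d^2h_2)^{-1}dY(u)$ is a contraction of the ball, and its fixed point obeys $[u]\le CJ^{1/2}\theta^9$. Uniqueness makes it real, and the implicit function theorem gives smoothness.

The formula for $\mu$ follows from Lemma 1 and the identity $\mu-E_0=\langle\psi,(H-E_0)\psi\rangle+(\delta/\beta)\int|\psi|^4$. Since the low spectrum lies within $O(J\theta^{10})$ of $E_0+J\mathbb Z$, the value $\mu$ is in a gap. ∎

The construction uses only the distance from $\delta/J$ to the eigenvalues of $A$. For the semi-infinite chain these are $\pm1$, so one continuous family runs from $N=0$ to $|\delta|=(1-\theta)J$.

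## Linear stability of edge and corner solitons

The form $h_2$ is negative on every level with $Jm<\delta$. Modes of opposite energy sign, or Krein signature [20], can collide when $2\delta/J$ is near an integer. We show that no instability occurs elsewhere.

**Theorem 3.** Let $\operatorname{dist}(\delta/J,\frac12\mathbb Z)\ge\theta$, and define $\|v\|_E^2=\langle c,|JA-\delta|c\rangle+\|z\|_1^2$ for $v=(c,z)$. Every solution of the equation for $u$, linearized at the soliton, satisfies

$$\|v(t)\|_E\le C\|v(0)\|_E\qquad\text{for all }t .$$

*Proof.* The linearized flow conserves $h_2(v)+W(v)$. By (7) and $\|v\|_E^2\ge\theta[v]^2$, we have $|W(v)|\le C\theta^9\|v\|_E^2$.

The generator is therefore $\mathcal L=\mathcal L_0(1+\mathcal W)$ with $\|\mathcal W\|_E\le C\theta^9$. Here $\mathcal L_0=-i(JA-\delta)\oplus(-iH_\perp)$ is skew-adjoint in the $E$-norm. Because $w$ is smooth, $\mathcal L-\mathcal L_0$ is bounded, so $\mathcal L$ generates a group.

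After complexification, the spectrum of $\mathcal L_0$ consists of points $\pm i(Jm-\delta)$ with $|m|\le d$, and a part of modulus at least $\Delta$. By hypothesis these points are at least $2\theta J$ apart.

Surround those with $Jm<\delta$ by circles of radius $\theta J/2$. On these circles $\|(\mathcal L_0-\lambda)^{-1}\mathcal L_0\|\le C/\theta$, so

$$(\mathcal L-\lambda)^{-1}=\big[1+(\mathcal L_0-\lambda)^{-1}\mathcal L_0\mathcal W\big]^{-1}(\mathcal L_0-\lambda)^{-1}=\big(1+O(\theta^8)\big)(\mathcal L_0-\lambda)^{-1}.$$

The corresponding Riesz projector $\Pi$ of $\mathcal L$ is real. It differs by $O(\theta^8)$ from the projector onto the negative subspace of $h_2$. Consequently $h_2+W\le-\frac12\|v\|_E^2$ on $\operatorname{Ran}\Pi$, and $h_2+W\ge\frac12\|v\|_E^2$ on $\operatorname{Ker}\Pi$.

Both $\Pi v(t)$ and $(1-\Pi)v(t)$ solve the linearized equation. Each conserves a definite form, so each stays bounded. ∎

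The two directions removed in (3) correspond to changing the phase and moving along the soliton family. They contribute only the usual zero eigenvalue. The full Bogoliubov-de Gennes spectrum therefore has no growing modes.

## Long-time nonlinear stability

We now drop all nonresonance conditions. The result covers the windows omitted in Theorem 3, and even values of $\delta$ inside the bands, except for a small interval around $\delta=0$.

**Theorem 4.** Let $\theta J\le|\delta|\le MJ$. There are a constant $k>0$ and canonical variables $(c',z')$ near $u=0$, with $\|z'-z\|_1\le J\theta^{-20}$, such that the following holds. If an initial state of norm $N$ satisfies

$$\|c\|\le\theta^3,\qquad \|z\|_1\le J^{1/2}\theta^5, \tag{8}$$

then the solution exists and obeys

$$\inf_\vartheta\big\|e^{-i\vartheta}N^{-1/2}\Psi(t)-\phi_0\big\|_{H^1}\le C\sqrt\theta \tag{9}$$

for

$$|t|\le\max\Big\{\theta^{40}J^{-2},\ \big(\|z'(0)\|_1+e^{-k/\theta}\big)^{-1/6}\Big\}. \tag{10}$$

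For every $c$ in (8) there is a $z$ in (8) with $z'=0$. The solitons of Theorem 2 satisfy (8) and have $\|z'\|_1\le e^{-k/\theta}$.

We call the surface $z'=0$ the dressed lowest band. On it, (10) gives the time $\exp(kJ^{-\gamma}/6)$, which is doubly exponential in the spacing. By Theorem 2, $\phi_0$ in (9) can be replaced by the normalized soliton. A perturbation that changes the norm is covered by using the new value of $N$.

**Choice of a periodic motion.** By Dirichlet's theorem there are integers $p$ and $1\le q\le\theta^{-2}$ with $|q\delta/J-p|\le\theta^2$. Define

$$\omega=\frac Jq,\qquad \eta^2=\frac{16\,\omega\theta^2}{|\delta|},\qquad f=|\delta|\eta^4 .$$

These quantities satisfy

$$|\omega p-\delta|\le\frac{|\delta|\eta^2}{16},\qquad \frac f{\omega\eta^2}=16\theta^2, \tag{11}$$

$$\frac{16\theta^4}M\le\eta^2\le16\theta,\qquad \frac{256J\theta^8}M\le f\le256J\theta^3. \tag{12}$$

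Put $I=\langle c,(qA-p)c\rangle$. Its flow is unitary and $2\pi$-periodic, because $qA-p$ has integer spectrum. Up to a constant, $h=h_0+F$, where

$$h_0=\omega I+\|z\|_1^2,\qquad F=(\omega p-\delta)\|c\|^2+\frac\delta2\Big(\|c\|^4+\sum_j|c_j|^4\Big)+V .$$

Let $\mathcal D_\lambda$ be the complex domain $\|c\|,\|\bar c\|<\lambda\eta$, $\|z\|_*,\|\bar z\|_*<\lambda\xi$. By (6), (11) and (12), on $\mathcal D_5$ we have $|V|=o(f)$ and $|F|\le700f$.

We write $\langle\cdot\rangle$ for the average over the flow of $I$. The bracket $\{F,G\}$ is the derivative of $F$ along the flow of $G$.

**Lemma 2.** Let $K=\lfloor k_0/\theta\rfloor$ and $\varepsilon=2^{-K}$, with $k_0>0$ a small constant. There is a real analytic canonical transformation, defined together with its inverse on $\mathcal D_3$, with

$$\|c'-c\|\le C\theta\eta,\qquad \|z'-z\|_1\le J\theta^{-20}.$$

In the new variables, up to a constant,

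$$h=h_0+Z_0(c')+Z_1(c',z')+G ,$$

where on $\mathcal D_3$:

- $\{Z_0,I\}=0$ and $|Z_0-\langle F|_{z=\bar z=0}\rangle|\le f/64$;
- $|Z_1|\le Cf$, and $Z_1$ vanishes if $z'=0$ or $\bar z'=0$;
- $|G|\le Cf\varepsilon$.

*Proof.* We use an iteration of Neishtadt type [21]. Suppose the Hamiltonian is $h_0+Z+F$ on $\mathcal D_\lambda$, where $Z$ has the form $Z_0+Z_1$ and $|Z|+|F|\le Cf$. Here $|\cdot|$ is the supremum norm. Initially $Z=0$.

Split $F=F^0+F^++F^-+F^1$, with

$$F^0=F|_{z=\bar z=0},\qquad F^+=F|_{\bar z=0}-F^0,\qquad F^-=F|_{z=0}-F^0 .$$

Then $F^1$ vanishes if $z=0$ or $\bar z=0$. The part to be kept is $\hat F=\langle F^0\rangle+F^1$, and $|\hat F|\le5|F|$.

Define $\chi=\chi^0+\chi^++\chi^-$ by

$$\chi^0=\frac1{2\pi\omega}\int_0^{2\pi}\varphi\,(F^0-\langle F^0\rangle)\big(e^{-i\varphi(qA-p)}c\big)\,d\varphi,$$

$$\chi^+=i\int_0^\infty F^+(c,e^{-yH_\perp}z)\,dy,\qquad \chi^-=-i\int_0^\infty F^-(c,e^{-yH_\perp}\bar z)\,dy .$$

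The Schwarz lemma bounds the last two integrands by $2|F|e^{-\Delta y}$. Thus $|\chi^\pm|\le C|F|$, while $|\chi^0|\le C|F|/\omega$. Integrating by parts in $\varphi$, and recognizing a total derivative in $y$, we find

$$\{\chi,h_0\}=F-\hat F+E,\qquad E=\{\chi^++\chi^-,\omega I\}. \tag{13}$$

Shrink $\lambda$ by $1/(3K)$. Since $\|\omega(qA-p)\|\le CJ$, Cauchy's inequality gives $|E|\le CJK|F|$.

The $c$-components of the vector field of $\chi$ are at most $CK|F|/(\omega\eta)$. For its $z$-components, note that $\partial_zF^+$ is at most $CK|F|/\xi$ in the dual norm $\|\cdot\|_{-3/4}$. The spectral theorem gives

$$\|e^{-yH_\perp}v\|_1\le Cy^{-7/8}e^{-\Delta y/2}\|v\|_{-3/4},$$

and the right side is integrable in $y$. The $z$-components are therefore at most $CK|F|/\xi$ in the energy norm $\|\cdot\|_1$. This step does not require $H_\perp$ to have discrete spectrum.

Because $\omega\eta^2\ll\xi^2$, the flow $\Phi_y$ of $\chi$, for $|y|\le1$, moves points by at most $CK|F|/(\omega\eta^2)$ relative to the radii $\eta$ and $\xi$. By (11) this is below $1/(3K)$ when $k_0$ is small. The flow also preserves the energy space.

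On $\mathcal D_{\lambda-1/K}$, identity (13) gives the new Hamiltonian $h_0+(Z+\hat F)+F_{\rm new}$, with

$$F_{\rm new}=(Z+F)\circ\Phi_1-(Z+F)+\int_0^1\Big[(\hat F-F)\circ\Phi_y-(\hat F-F)-E\circ\Phi_y\Big]dy .$$

Another use of Cauchy's inequality yields

$$|F_{\rm new}|\le C\Big(\frac{K^2f}{\omega\eta^2}+JK\Big)|F|\le C\big(k_0^2+J/\theta\big)|F| .$$

Choose $k_0$ so that this factor is below $10^{-5}$, and perform $K$ steps, passing from $\mathcal D_5$ to $\mathcal D_4$. The sizes of $F$ decrease geometrically, so $|Z|\le Cf$ at every step and the final remainder is at most $Cf\varepsilon$. The steps after the first change $Z_0$ by less than $f/64$.

The displacements sum to at most $CKf/(\omega\eta)\le C\theta\eta$ in $c$, and $CKf/\xi\le J\theta^{-20}$ in $z$. The same bounds apply to the inverse flows. ∎

*Proof of Theorem 4.* It suffices to treat smooth data. The $H^1$ case follows by approximation, and an $H^1$ bound allows the solution to be continued [22]. We work in the new variables and drop the primes. By (8) and (12), initially $\|c\|\le\eta/2$ and $\|z\|_1\le2J^{1/2}\theta^5$.

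*An energy barrier.* Averaging preserves $\|c\|$ and keeps $\sum|c_j|^4$ between $0$ and $\|c\|^4$. Using (11) and $|V|\le f/64$, we obtain

$$\operatorname{sgn}(\delta)Z_0\le\tfrac7{64}f\quad\text{for }\|c\|\le\eta/2,\qquad \operatorname{sgn}(\delta)Z_0\ge\tfrac{26}{64}f\quad\text{for }\|c\|=\eta .$$

So $\|c\|$ cannot reach $\eta$ unless $Z_0$ changes by more than $f/4$. This holds for either sign of the interaction.

*Rates of change.* Consider times for which $\|c\|\le\eta$ and $\|z\|_*\le\xi$. The Schwarz lemma and Cauchy's inequality give

$$|Z_1|+\eta\|\partial_cZ_1\|\le Cf\|z\|_*^2/\xi^2 .$$

Set $n=\|z\|_0^2$ and $e=\|z\|_1^2+Z_1+G+2\varepsilon$. Since $f\ll\xi^2$,

$$\tfrac12\|z\|_1^2+\varepsilon\le e\le2\|z\|_1^2+3\varepsilon .$$

The sum $\omega I+Z_0+e$ is conserved. Both $\omega I$ and $Z_0$ depend only on $c$, have gradients at most $CJ\eta$, and commute with each other. They change only through their brackets with $Z_1+G$. Hence

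$$|\dot Z_0|+|\dot e|\le\Gamma(\|z\|_*^2+\varepsilon),\qquad \Gamma=CJf/\xi^2\le CJ^2\theta^{-37}. \tag{14}$$

The quadratic part of $Z_1$ is bilinear in $z$ and $\bar z$, so it commutes with $n$. The remainder of $Z_1$ is at least cubic. Since $f\ll\xi^3$,

$$|\dot n|\le\|z\|_*^3+\varepsilon. \tag{15}$$

*The first time in (10).* Inequality (14) gives $|\dot e|\le C\Gamma e$. For $|t|\le\theta^{40}J^{-2}$ we have $\Gamma|t|\le C\theta^3$, and therefore $e\le2e(0)\le CJ\theta^{10}$. It follows that $\|z\|_*\ll\xi$ and that $Z_0$ changes by $o(J\theta^{10})\ll f$. Neither boundary is reached.

*The second time in (10).* Put $k=k_0/5$ and $\zeta=\|z(0)\|_1+e^{-k/\theta}$. Then $\varepsilon\le\zeta^3$, $\zeta\le J^{1/2}$ and $n(0)\le\zeta^2/\Delta$.

As long as $n\le2\zeta^2/\Delta$, estimates (4) and (14) give $|\dot e|\le C\zeta^{1/2}e^{3/4}$. Integration yields $e\le C\zeta^2(1+|t|)^4$. For $|t|\le\zeta^{-1/6}$ we thus have

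$$\|z\|_1\le C\zeta^{2/3}\ll\xi,\qquad \|z\|_*^2\le C\zeta^{3/2}.$$

By (15), $n$ changes by at most $C\zeta^{25/12}\ll\zeta^2$, so the assumed bound on $n$ persists. By (14), $Z_0$ changes by at most $C\Gamma\zeta^{4/3}\ll f$. Again neither boundary is reached.

In both cases the original variables satisfy $\|c\|\le2\eta\le8\sqrt\theta$ and $\|z\|_1\le\xi$. This proves (9).

*The dressed band.* Restore the primes. For fixed $c$, the map $z\mapsto z-z'(c,z)$ is a contraction of the ball $\|z\|_*\le\xi$, by Lemma 2 and Cauchy's inequality. Its fixed point has $z'=0$ and $\|z\|_1\le J\theta^{-20}$, so it satisfies (8).

The soliton satisfies (8) because $[u]\le CJ^{1/2}\theta^9$. It is a critical point of the transformed Hamiltonian. Differentiating in the direction of $z'$ gives

$$\|z'\|_1^2\le Cf\big(\|z'\|_*^2/\xi^2+\varepsilon\|z'\|_*/\xi\big),$$

and hence $\|z'\|_1\le C\varepsilon\le e^{-k/\theta}$. ∎

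## Conclusions

For widely spaced Rabi SSH lattices we have proved existence and stability of the edge and corner solitons predicted in [8], and obtained their third-order counterparts in three dimensions. The estimates are independent of the lattice size and hold for any Zeeman splitting and both signs of the interaction. Linear stability holds for all times outside narrow windows near half-integer and integer values of $\delta/J$. Nonlinear confinement holds for all $\theta J\le|\delta|\le MJ$. Any instability in a window within this range therefore stays at small amplitude throughout the time (10).

The results have three limits. They are asymptotic in the spacing and do not certify the particular numerical parameters of [8]. They make no stability claim in the exponentially small fraction $|\delta|<\theta J$ of the gap next to the bifurcation point. The exponentially long time requires initial states exponentially close to the dressed lowest band, while for arbitrary small perturbations we obtain the time $J^{-2+40\gamma}$, with $\gamma$ as small as desired.
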